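\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

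\begin{document}

\title{Fano hypersurfaces without the non-archimedean Oka property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-archimedean form of the conjecture that Fano manifolds are Oka is false over every complete algebraically closed field of positive residue characteristic. For an open set of smooth Fano hypersurfaces, there are analytic maps from the closed unit bidisc which cannot be approximated by maps defined on a slightly larger bidisc. Over $\C_2$ this happens already for quartic threefolds. The obstruction is a symbol in Milnor $K$-theory with modulus, defined only on an analytic open subset of the hypersurface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}This paper is about Runge approximation for maps from non-archimedean polydiscs to projective varieties. A convergent power series is a limit of its truncations. A solution in convergent power series of a polynomial equation cannot be truncated without destroying the equation, and one may ask when it is still a limit of solutions with a larger radius of convergence.

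Over the complex numbers this is the subject of Oka theory. By a theorem of Forstneri\v{c} \cite{For}, a complex manifold $X$ satisfies the Oka principle studied by Gromov \cite{Gro} precisely when holomorphic maps to $X$ from neighbourhoods of compact convex sets in $\C^n$ can be approximated by entire maps. It is conjectured that every Fano manifold has this property \cite[Conjecture A]{DGX1}. The cases recorded in \textit{loc.~cit.}~include smooth quadrics, smooth cubics and, by a theorem of Guo and Xie, all smooth quartics of dimension at least three. For maps from Riemann surfaces, approximation holds for all rationally connected projective manifolds (see \cite{DGX2}).

\subsection{}Let now $K$ be a complete algebraically closed non-archimedean field, for example $\C_p$. Write $\B^n_R$ for the closed polydisc of radius $R$ over $K$, and put $\B^n=\B^n_1$. We say that a projective variety $X$ over $K$ has the \textit{Oka property} if, for all $n$, every analytic map $\B^n\to X$ is a uniform limit of entire maps. Fewer varieties can have this property than over $\C$, since there is no entire exponential function: for instance, entire curves in abelian varieties are constant \cite{Cherry}. Rational curves, on the other hand, are available over any field. This leads to the following counterpart of the conjecture above.

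\begin{ques}\label{ques:main}
Does every smooth Fano variety over $K$ have the Oka property? Is every analytic map from $\B^n$ to such a variety at least a uniform limit of maps defined on $\B^n_R$, for some $R>1$ independent of the map?
\end{ques}

We are not aware of earlier work on this question for $n\geq 2$. We show that both parts have a negative answer whenever $K$ has positive residue characteristic.

\subsection{}The source of the obstruction is wild ramification. In residue characteristic $p$, a symbol such as $\{1+as_1,1+as_2\}$ with $|a|<1$ can be non-zero modulo $p$ on the bidisc. This is familiar from the work of Bloch and Kato \cite{BK}, and from that of Bright and Newton on the evaluation of Brauer classes on residue discs \cite{BN}. Such a symbol becomes more ramified as the radius grows, and it cannot do so indefinitely.

The difficulty is that a smooth hypersurface of dimension at least three over $\C_p$ is simply connected and has trivial Brauer group, so that there is no global class to pull back. In the rationality problem the same difficulty is overcome by degenerating to a singular variety \cite{Kollar}, \cite{Voisin}, \cite{CTP}, \cite{Totaro}. We also use singular hypersurfaces. Ours are variants of those of Schreieder \cite{Sch1}, \cite{Sch2}, which descend from the examples of Artin--Mumford \cite{AM} and Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. From \cite{Sch2} we take the Fermat--Pfister forms, the relation that they impose in Milnor $K$-theory, and the use of a coefficient which becomes a $p$-th power along the coordinate hyperplanes.

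Rather than specializing a class to the singular hypersurface $X_0$, we work in a thin analytic tube around $X_0$, which contains all nearby hypersurfaces. We consider symbols modulo $p$-th powers and modulo units close to $1$. The symbol $\{x_1/x_0,\ldots,x_n/x_0\}$ is defined on the part of the tube away from the hyperplanes $x_i=0$, and we show that it vanishes at a fixed small distance from them. Given a disc in the tube, we can therefore cut out the regions where the symbol has poles and apply Weil reciprocity to what is left. The outer boundary of the disc plays the part of a modulus at infinity, as in \cite{Serre} and \cite{KSY}: the function $1-\tau/t$ has divisor $[\tau]-[0]$ and is close to $1$ on that boundary. It follows that a logarithmic Jacobian attached to the symbol is almost constant near the centre of the disc.

\subsection{}Our main result is the following. Recall that a smooth hypersurface of degree $d$ in $\P^N$ is Fano when $d\leq N$.

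\begin{thm}[see Theorem \ref{thm:main} and \ref{sec:consequences}]\label{thm:intro}
Suppose that $K$ has residue characteristic $p>0$, and that $(n,d,N)$ satisfies one of the conditions
\begin{enumerate}
\item[(a)] $n\geq 2$, \ $n+1\leq N\leq n+2^n-1$ \ and \ $d\geq n+p$;
\item[(b)] $n=2$, \ $N=4p^3+2$ \ and \ $d\geq 3p^3$.
\end{enumerate}
Then the smooth hypersurfaces $X\subset\P^N_K$ of degree $d$ with the following property include a non-empty open set, for the topology of $K$. For every $R>1$ there is an analytic map $\B^n\to X$ which is not a uniform limit of analytic maps $\B^n_R\to X$.
\end{thm}

By (b), approximation on the bidisc fails for some Fano hypersurfaces for every $p$. By (a), for every $N\geq3$ and every $d\geq p+\lceil\log_2N\rceil$ there are smooth hypersurfaces of degree $d$ in $\P^N$ without the Oka property. The equations are explicit. For example, over $\C_2$ the conclusion holds with $n=2$ for every quartic threefold whose equation is congruent to
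\begin{equation}\label{eq:quartic}
x_1x_2y_1^2+x_0x_1y_2^2-x_0x_1x_2y_1-2(x_0+x_1+x_2)^4
\end{equation}
modulo a sufficiently high power of $2$. Thus the theorem of Guo and Xie has no $2$-adic analogue. Our proof also excludes approximation by maps which are only meromorphic outside $\B^n$, such as rational maps. Unirationality does not help either.

\begin{thm}[see Corollary \ref{cor:unirational}]
For every prime $p$ there is a smooth projective unirational variety of dimension $p+1$ over $\C_p$ which does not have the Oka property.
\end{thm}

Two cases lie outside the scope of this paper. We prove nothing about maps from the one-dimensional disc to Fano varieties. We also prove nothing in residue characteristic zero, where our invariant is not available.

\medskip
{\bf Notations and conventions.} From now on $K$ is algebraically closed and complete for a non-trivial non-archimedean absolute value, with residue characteristic $p>0$. Its characteristic is $0$ or $p$. We fix a real number $\rho$ with $|p|<\rho<1$. A \textit{valued field} is an extension of $K$, not necessarily complete, with an absolute value extending that of $K$. The norm $\|\cdot\|$ of a vector, of a polynomial, or of an element of $K\langle s_1,\ldots,s_n\rangle$ is the largest absolute value of its coefficients. Uniform convergence refers to the distance $\max_{i,j}|x_ix'_j-x_jx'_i|/(\|x\|\|x'\|)$ on projective space.

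\section{Symbols with modulus}

\subsection{Generalities and first definitions}We use the following facts about Milnor $K$-theory, due to Milnor, Bass--Tate and Kato; see \cite{BT} and \cite[Chapter 7]{GS}.
\begin{enumerate}
\item[(K1)] A discrete valuation $v$ on a field $E$ has a residue map $\partial_v$ on $K^M_*(E)$, with $\partial_v\{\pi,u_2,\ldots,u_m\}=\{\bar u_2,\ldots,\bar u_m\}$ for a uniformizer $\pi$ and units $u_i$. Its kernel is generated by the symbols whose entries are all units.
\item[(K2)] A finite extension $E'/E$ has a transfer $\tr_{E'/E}$, which is the norm in degree one and satisfies the projection formula. For a closed point $x$ of $\P^1_E$ we have $\partial_x\circ\tr_{E'(t)/E(t)}=\sum_{y\mid x}\tr_{E'(y)/E(x)}\circ\,\partial_y$.
\item[(K3)] We have $\sum_x\tr_{E(x)/E}\circ\,\partial_x=0$ on $K^M_*(E(t))$, where $x$ runs over the closed points of $\P^1_E$.
\end{enumerate}

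\begin{df}
For a valued field $E$, put
\[U(E)=\{w\in E : |w-1|<\rho\},\qquad H(E)=U(E)\cdot E^{\times p}.\]
We denote by $k_*(E)$ the quotient of the ring $K^M_*(E)$ by the ideal generated by the elements $\{w\}$ with $w\in H(E)$. For $a=(a_1,\ldots,a_n)\in (E^\times)^n$ we write $\{a\}$ for the class of $\{a_1,\ldots,a_n\}$ in $k_n(E)$.
\end{df}

Since $K$ is algebraically closed, $H(E)$ contains $K^\times$. In particular $\{-1\}=0$ and $\{u,u\}=0$ in $k_*(E)$ for all $u\in E^\times$.

\subsection{Fermat--Pfister forms}For $I\subset\{1,\ldots,n\}$ we write $a^I=\prod_{i\in I}a_i$. The next lemma is Schreieder's relation \cite{Sch2}, with elements of $H(E)$ in place of $p$-th powers.

\begin{lem}\label{lem:pfister}
Let $a\in(E^\times)^n$ and let $\Phi=\sum_I c_Ia^I$, where the $c_I\in H(E)\cup\{0\}$ are not all zero. If $\Phi\neq0$, then $\{a\}\cdot\{\Phi\}=0$. If $\Phi=0$, then $\{a\}=0$.
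\end{lem}
\begin{proof}
For $n=0$ we have $\Phi\in H(E)$, and the claim is clear. Let $n\geq1$, put $\beta=\{a_1,\ldots,a_{n-1}\}$, and write $\Phi=A+a_nB$, where $A$ and $B$ are sums of the same shape in $a_1,\ldots,a_{n-1}$. We may assume $\beta\neq0$. By induction, $A$ vanishes only if all its coefficients do, and otherwise $\beta\{A\}=0$. The same holds for $B$.

If $B=0$, then $\Phi=A\neq0$ and $\beta\{a_n,A\}=0$. If $A=0$, then $\Phi=a_nB\neq0$ and $\beta\{a_n,a_nB\}=0$. If $AB\neq0$, put $v=-a_nB/A$, so that $\{a\}=\beta\{v\}$ and $\Phi=A(1-v)$. When $\Phi=0$ we get $v=1$ and $\{a\}=0$. When $\Phi\neq0$ we get $\{a\}\{\Phi\}=\beta\{v,A\}+\beta\{v,1-v\}=0$.
\end{proof}

\begin{cor}\label{cor:nocancel}
In the situation of Lemma \ref{lem:pfister}, if $\{a\}\neq0$ then $|\Phi|\geq\rho\max_I|c_Ia^I|$.
\end{cor}
\begin{proof}
Suppose not, and choose $I$ for which the maximum is attained. Multiplying $c_I$ by the element $1-\Phi/(c_Ia^I)$ of $U(E)$ makes the sum vanish. This contradicts Lemma \ref{lem:pfister}.
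\end{proof}

\subsection{Norm forms}\label{sec:norms}Let $\Nm(x_1;z)$, for $z=(z_0,\ldots,z_{p-1})$, be the determinant of multiplication by $\sum z_iT^i$ on $\Z[x_1,z][T]/(T^p-x_1)$. It is homogeneous of degree $p$ in $z$ and has degree at most $p-1$ in $x_1$. Put
\[\Psi(x_1,x_2;z,z')=\Nm(x_1;z)+x_2\Nm(x_1;z').\]

\begin{lem}\label{lem:norms}
Let $a\in(E^\times)^2$ with $\{a\}\neq0$, and let $b,b'$ be vectors of $p$ elements of $E$. Then
\begin{enumerate}
\item[i)] $|\Nm(a_1;b)|\geq\rho^{p-1}\max_i|a_1|^i|b_i|^p$;
\item[ii)] $a_2\Nm(a_1;b)\notin H(E)$;
\item[iii)] $|\Psi(a;b,b')|\geq\rho\max\big(|\Nm(a_1;b)|,\,|a_2\Nm(a_1;b')|\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $a_1\notin H(E)$. Since $E$ is dense in its completion $\hat E$, also $a_1\notin H(\hat E)$. For i), assume $b\neq0$ and write $\sum b_iT^i=c\prod_j(T-\lambda_j)$ over an algebraic closure of $\hat E$. We claim that every root $\lambda$ satisfies
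\[|\lambda^p-a_1|\geq\rho\max(|\lambda|^p,|a_1|).\]
Otherwise $a_1=\lambda^pw$ with $w\in U(\hat E(\lambda))$. Taking norms gives $a_1^m\in H(\hat E)$ with $m=[\hat E(\lambda):\hat E]<p$, hence $a_1\in H(\hat E)$, a contradiction. Put $r=|a_1|^{1/p}$. There are at most $p-1$ roots, so that
\[|\Nm(a_1;b)|=|c|^p\prod_j|\lambda_j^p-a_1|\geq\rho^{p-1}\Big(|c|\prod_j\max(|\lambda_j|,r)\Big)^p=\rho^{p-1}\big(\max_i|b_i|r^i\big)^p,\]
by the multiplicativity of the Gauss norm of radius $r$.

Since $a_1$ is not a $p$-th power, $E[T]/(T^p-a_1)$ is a field, in which $a_1$ becomes a $p$-th power. By the projection formula, $\{a_1,\Nm(a_1;b)\}=0$ in $k_2(E)$ for all $b\neq0$. This gives ii). If iii) failed, both norms would be non-zero and $-a_2\Nm(a_1;b')/\Nm(a_1;b)$ would lie in $U(E)$. This again gives $\{a\}=0$.
\end{proof}

\subsection{A logarithmic Jacobian}\label{sec:jacobian}Fix $n\geq1$. Let $L$ be the completion of $K(s_1,\ldots,s_n)$ for the Gauss norm, let $\cO_L$ be its valuation ring, and put $\fa=\{u\in L:|u|<\rho\}$. Note that $p\in\fa$. The derivations $D_i=s_i\,\partial/\partial s_i$ extend continuously to $L$ and satisfy $|D_iu|\leq|u|$. The formula
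\[J\{u_1,\ldots,u_n\}=\det(D_iu_j/u_j)_{i,j}\]
defines a homomorphism $J\colon K^M_n(L)\to\cO_L$. If $w\in H(L)$, then $D_iw/w\in\fa$ for all $i$. Hence $J$ induces a homomorphism $k_n(L)\to\cO_L/\fa$.

We need to know that transfers respect the modulus. The following lemma is a substitute, for our non-discrete valuations, for Kato's results on transfers and unit filtrations \cite{Kato}.

\begin{lem}\label{lem:transfer}
Let $L'/L$ be a finite extension, $w\in U(L')$ and $\beta\in K^M_{n-1}(L')$. Then $J(\tr_{L'/L}(\{w\}\beta))\in\fa$.
\end{lem}
\begin{proof}
Put $c=w-1$, which we may assume to be non-zero, and consider
\[\gamma=\tr_{L'(T)/L(T)}\big(\{1+cT\}\beta\big)\in K^M_n(L(T)).\]
Extend the $D_i$ to $L(T)$ by $D_iT=0$. The formula defining $J$ then attaches to $\gamma$ a rational function $j\in L(T)$. For the Gauss norm $|\cdot|_r$ of any radius $r>0$ we have $|D_iu|_r\leq|u|_r$, and so $|j|_r\leq1$.

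Let $x$ be a closed point of $\A^1_L$ with $|T(x)|<|c|^{-1}$. The function $1+cT$ is a unit at all points above $x$, so $\partial_x\gamma=0$ by (K2). By (K1), $\gamma$ is a sum of symbols of units of the local ring at $x$. This ring is stable under the $D_i$, hence $j$ is regular at $x$.

For $\tau\in\{0,1\}$, evaluation at $T=\tau$ commutes with the $D_i$. Writing $\gamma$ as a sum of symbols of units at $\tau$ and using (K2), we get
\[j(\tau)=J\big(\partial_\tau(\{T-\tau\}\gamma)\big)=J\big(\tr_{L'/L}(\{1+c\tau\}\beta)\big).\]
In particular $j(0)=0$. For $1<r<|c|^{-1}$, the Taylor series of $j$ converges on the closed disc of radius $r$, has norm at most $1$ there, and has no constant term. Therefore $|j(1)|\leq r^{-1}$. Letting $r$ tend to $|c|^{-1}$ gives $|j(1)|\leq|c|<\rho$.
\end{proof}

\section{Reciprocity on open subsets of the Berkovich line}

\subsection{Cut points}We keep the field $L$ of \ref{sec:jacobian}, and write $C$ for its completed algebraic closure. Let $\cP$ be the Berkovich projective line over $L$, with coordinate $t$. We regard the closed points of $\P^1_L$ as points of $\cP$. A \textit{cut point} is an interior point of an arc in $\cP$. We use the following standard facts, which follow from the description of $\cP$ as the quotient of the Berkovich line over $C$ by the Galois group \cite[1.3.6 and \S4.2]{Berk}.
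\begin{enumerate}
\item[(B1)] The space $\cP$ is locally arcwise connected, and any two points are joined by a unique arc.
\item[(B2)] A cut point $\xi$ is not a closed point of $\P^1_L$, so it defines an absolute value $|\cdot|_\xi$ on $L(t)$.
\item[(B3)] Let $\xi$ be a cut point and let $D$ be a connected component of $\cP\setminus\{\xi\}$ with $\infty\notin D$. The inverse image of $D$ over $C$ is a finite disjoint union of open discs, whose boundary points lie above $\xi$.
\end{enumerate}

\subsection{A factorization lemma}The following is a simple case of Motzkin's factorization \cite{Motzkin}.

\begin{lem}\label{lem:factor}
Let $\xi$ and $D$ be as in {\rm (B3)}, and let $w\in L(t)$ satisfy $|w-1|_\xi<\rho$. Then $w=w'w''$ with $w',w''\in L(t)$, where $|w'(x)-1|<\rho$ at all closed points $x\notin D$, and $|w''(x)-1|<\rho$ at all closed points $x\in D$.
\end{lem}
\begin{proof}
Let $\pi_x$ be the monic irreducible polynomial of a closed point $x$. Put $w'=\prod_{x\in D}\pi_x^{\ord_xw}$ and $w''=w/w'$. Over $C$ we have $w'=\prod_\Delta w_\Delta$, where $\Delta$ runs over the discs of (B3) and $w_\Delta=\prod_{\lambda\in\Delta(C)}(t-\lambda)^{\ord_\lambda w}$.

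Fix $\Delta$, and translate so that $\Delta=\{|t|<r\}$. Then $|w-1|_r<\rho$. Choose $r'<r$ such that $|w-1|_{r'}<\rho$ and all zeros and poles of $w$ in $\Delta$ have absolute value less than $r'$. Expanding in Laurent series on the circle of radius $r'$, we have
\[w_\Delta=t^m(1+u),\qquad w/w_\Delta=c(1+v),\]
with $c\in C^\times$, $u\in t^{-1}C[[t^{-1}]]$, $v\in tC[[t]]$ and $|u|_{r'},|v|_{r'}<1$. The inequality $|w-1|_{r'}<1$ forces $m=0$ and $|c|=1$. Now $u$ is the part of negative degree of the series
\[(1+u)-c^{-1}(1+v)^{-1}=\frac{w-1}{c(1+v)},\]
so $|u|_{r'}<\rho$. Thus $|w_\Delta-1|<\rho$ everywhere outside $\Delta$, including at $\infty$.

It follows that $|w'-1|<\rho$ outside the union of the discs. This applies to the boundary point of each $\Delta$, where we therefore have $|w''-1|<\rho$. As $w''$ has no pole in $\Delta$, the maximum principle gives the same bound on $\Delta$.
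\end{proof}

\subsection{A residue theorem}For a closed point $x$ of $\P^1_L$, define
\[\res_x=J\circ\tr_{L(x)/L}\circ\,\partial_x\colon K^M_{n+1}(L(t))\to\cO_L.\]
By (K3) we have $\sum_x\res_x=0$. We say that $\gamma\in K^M_{n+1}(L(t))$ \textit{vanishes at} a cut point $\xi$ if its class in $k_{n+1}(L(t))$ is zero for the absolute value $|\cdot|_\xi$. All sums below run over closed points.

\begin{lem}\label{lem:branch}
If $\gamma$ vanishes at $\xi$, then $\sum_{x\in D}\res_x\gamma\in\fa$ for every connected component $D$ of $\cP\setminus\{\xi\}$.
\end{lem}
\begin{proof}
Since the total sum is zero, it suffices to treat the components with $\infty\notin D$. Since $p\in\fa$, we may assume that $\gamma=\{w\}\beta$ with $|w-1|_\xi<\rho$. Write $w=w'w''$ as in Lemma \ref{lem:factor}. For $x\in D$ we have $\partial_x(\{w''\}\beta)=-\{w''(x)\}\partial_x\beta$, so $\res_x(\{w''\}\beta)\in\fa$ by Lemma \ref{lem:transfer}. In the same way $\res_x(\{w'\}\beta)\in\fa$ for $x\notin D$. By (K3), the sum of the $\res_x(\{w'\}\beta)$ over $x\in D$ lies in $\fa$ as well.
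\end{proof}

\begin{prop}\label{prop:residue}
Let $W\subset\cP$ be open, with boundary $\partial W$, and let $\gamma\in K^M_{n+1}(L(t))$. Assume that $\gamma$ vanishes at every cut point in $\partial W$, and that $\partial_x\gamma=0$ for every closed point $x\in\partial W$. Then $\sum_{x\in W}\res_x\gamma\in\fa$.
\end{prop}
\begin{proof}
The connected components of $W$ are open and their boundaries lie in $\partial W$, so we may assume that $W$ is connected. Fix $o\in W$. Let $\Sigma$ be the finite set of closed points $x\notin W$ with $\partial_x\gamma\neq0$. It is disjoint from the closure of $W$.

For $x\in\Sigma$, let $\xi_x$ be the first point outside $W$ on the arc from $o$ to $x$. It lies in $\partial W$ and is different from $o$ and $x$, so it is a cut point at which $\gamma$ vanishes. Let $D_x$ be the component of $\cP\setminus\{\xi_x\}$ containing $x$. It does not contain $o$, so it is disjoint from the connected set $W$. If $x'\in\Sigma\cap D_x$, the arc from $o$ to $x'$ passes through $\xi_x$, whence $\xi_{x'}=\xi_x$ and $D_{x'}=D_x$. The distinct sets $\Sigma\cap D_x$ thus form a partition of $\Sigma$. Lemma \ref{lem:branch} gives $\sum_{x\in\Sigma}\res_x\gamma\in\fa$, and we conclude by (K3).
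\end{proof}

\section{Hypersurfaces without Runge approximation}

\subsection{Admissible polynomials}We first isolate the properties that our equations need.

\begin{df}
Let $Q\in\Z[x_1,\ldots,x_n,y_1,\ldots,y_r]$ be homogeneous of degree $e$ in $y$, and let $M_1,\ldots,M_r$ be monomials in $x$. We say that $Q$ is \textit{coercive with weights} $M_j$ if there is a constant $c>0$ such that
\[|Q(a;b)|\geq c\max_j|M_j(a)|\,|b_j|^e\]
for every valued field $E$, every $a\in(E^\times)^n$ with $\{a\}\neq0$, and every $b\in E^r$. We say that $Q$ is \textit{admissible} if moreover $e\geq2$, $M_1=x_1\cdots x_n$, and $Q(a;b)\notin H(E)$ for all such $E,a,b$.
\end{df}

\begin{prop}\label{prop:admissible}
There are admissible polynomials, independent of $\rho$, with the following invariants:
\begin{enumerate}
\item[(a)] any $n\geq1$, any $r$ with $1\leq r\leq 2^n-1$, and total degree $n+p$;
\item[(b)] $n=2$, $r=4p^3$, and total degree at most $3p^3$.
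\end{enumerate}
For $n=2$ the polynomial $x_2\Nm(x_1;z)$ is also admissible, with $z_1$ in the role of $y_1$.
\end{prop}
\begin{proof}
For (a), choose a set $\cI$ of $r$ non-empty subsets of $\{1,\ldots,n\}$ which contains the full set, and put $Q=\sum_{I\in\cI}x^Iy_I^p$. It is coercive with weights $x^I$ by Corollary \ref{cor:nocancel}. If $Q(a;b)\in H(E)$, then Lemma \ref{lem:pfister} with $c_\emptyset=-Q(a;b)$ gives $\{a\}=0$.

Now let $n=2$. By Lemma \ref{lem:norms}, $x_2\Nm(x_1;z)$ is admissible with weights $x_1^ix_2$, and $\Psi$ is coercive with weights $x_1^i$ and $x_1^ix_2$, for $0\leq i<p$. For coercive $P$ and $P'$, let $P\circ P'$ be obtained by substituting copies of $P'$, in disjoint sets of $y$-variables, for the $y$-variables of $P$. It is coercive with weights $M_j(M'_l)^e$, where $e$ is the degree of $P$ in $y$. We take
\[Q=(x_2\Nm)\circ(\Psi\circ\Psi).\]
Since $1$ is a weight of $\Psi\circ\Psi$, the monomial $x_1x_2$ is a weight of $Q$, and we call the corresponding variable $y_1$. Lemma \ref{lem:norms} ii) shows that $Q$ is admissible. It has $p(2p)^2=4p^3$ variables $y_j$. Substituting polynomials of total degree $m$ into $\Psi$ or $x_2\Nm$ gives total degree at most $pm+p$. Hence $\deg Q\leq2p^3+p^2+p\leq3p^3$.
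\end{proof}

\subsection{A tube around a singular hypersurface}\label{sec:tube}Fix an admissible $Q$ and an integer $d\geq\max(\deg Q,n+p)$, and put $N=n+r$. Let $q$ be the multiple of $p$ with $n+1\leq q\leq n+p$, and choose $\eta\in K$ with $0<|\eta|<1$. Let $F_0(x_0,\ldots,x_n,y_1,\ldots,y_r)$ be the form of degree $d$ determined by
\begin{equation}\label{eq:F0}
F_0(1,x_1,\ldots,x_n,y)=Q(x;y)-x_1\cdots x_n\,y_1-\eta\,(1+x_1+\cdots+x_n)^q.
\end{equation}
We have $\|F_0\|\leq1$. For a non-zero vector $P=(x_0,\ldots,x_n,y)$ over a valued field $E$, put
\[h(P)=\frac{\min_{0\leq i\leq n}|x_i|}{\|P\|},\qquad\alpha(P)=\{x_1/x_0,\ldots,x_n/x_0\}\in K^M_n(E),\]
the symbol being defined when $h(P)>0$.

\begin{prop}\label{prop:tube}
There are $\delta,\epsilon\in(0,1)$ with the following property. If $E$ is a valued field and $P\in E^{N+1}$ satisfies $|F_0(P)|<\epsilon\|P\|^d$ and $h(P)=\delta$, then $\alpha(P)=0$ in $k_n(E)$.
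\end{prop}
\begin{proof}
Let $c$, $e$ and $M_j$ be as in the definition of admissibility, and let $m$ be the largest degree of the $M_j$. Choose $B\geq1$ with $cB^{e-1}>\rho^{-1}$, and put $\kappa=|\eta|\rho^{q+1}B^{-1}$. Choose $\delta$ with
\begin{equation}\label{eq:delta}
0<\delta<\kappa^2,\qquad c\,\kappa^m(\kappa/\delta)^e>B\kappa^{-q},
\end{equation}
and put $\epsilon=\kappa\delta^d$.

Scale $P$ so that $P=(1,a,b)$, and suppose that $\{a\}\neq0$. Let $\mu$ and $\nu$ be the largest and the smallest of the numbers $1,|a_1|,\ldots,|a_n|$. Then $\|P\|=\nu/\delta\leq\delta^{-1}$, so $|F_0(P)|<\kappa$. Put $\ell=1+a_1+\cdots+a_n$ and $\pi=a_1\cdots a_n$. Corollary \ref{cor:nocancel} and the inequality $q\geq n+1$ give
\[|\ell|\geq\rho\mu,\qquad|\pi|\leq\nu\mu^n\leq(\nu/\mu)\mu^q.\]
If $|b_1|\geq B$, coercivity gives $|\pi b_1|<\rho|Q(a;b)|$, and we put $w=1-\pi b_1/Q(a;b)$ and $\theta=0$. If $|b_1|<B$, we put $w=1$ and $\theta=\pi b_1$. In both cases \eqref{eq:F0} reads
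\begin{equation}\label{eq:rearranged}
w\,Q(a;b)=\eta\ell^q+\theta+F_0(P),\qquad w\in U(E),\quad|\theta|\leq B(\nu/\mu)\mu^q.
\end{equation}

Suppose first that $\nu/\mu<\kappa$. Then $|\theta|$ and $|F_0(P)|$ are both less than $|\eta|\rho^{q+1}\mu^q\leq\rho|\eta\ell^q|$. Since $\eta\ell^q$ is a non-zero $p$-th power, \eqref{eq:rearranged} shows that $Q(a;b)\in H(E)$. This contradicts admissibility.

Suppose now that $\nu/\mu\geq\kappa$. Then $\kappa\leq\nu\leq\mu\leq\kappa^{-1}$, and \eqref{eq:rearranged} gives $|Q(a;b)|\leq B\kappa^{-q}$. On the other hand $\|P\|\geq\kappa/\delta>\mu$, so that $\|b\|=\|P\|\geq\kappa/\delta$. Coercivity gives $|Q(a;b)|\geq c\kappa^m(\kappa/\delta)^e$, which contradicts \eqref{eq:delta}.
\end{proof}

\subsection{Rigidity along discs}We fix $\delta$ and $\epsilon$ as in Proposition \ref{prop:tube}, and a form $F$ of degree $d$ over $K$ with $\|F-F_0\|<\epsilon$.

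\begin{prop}\label{prop:rigidity}
Let $R\in|K^\times|$, and let $\phi\in L\langle R^{-1}t\rangle^{N+1}$ satisfy $F(\phi)=0$. Let $\tau\in L$ with $0<|\tau|<\rho R$. Assume that $\phi(0)$ and $\phi(\tau)$ are non-zero and that $h(\phi(0))=h(\phi(\tau))=1$. Then
\[J(\alpha(\phi(\tau)))\equiv J(\alpha(\phi(0)))\pmod\fa.\]
\end{prop}
\begin{proof}
The ring $L\langle R^{-1}t\rangle$ is a principal ideal domain. Dividing by a common factor, we may assume that the components of $\phi$ generate the unit ideal. The function $\xi\mapsto\|\phi(\xi)\|$ is then bounded below by a positive constant on the closed disc $\{|t|\leq R\}\subset\cP$. By truncation we find a vector $\psi$ of polynomials with
\[\|\psi(\xi)-\phi(\xi)\|<\min(\epsilon,\rho)\,\|\phi(\xi)\|\]
at all points $\xi$ of this disc. Since $\|F_0\|\leq1$ and $F_0(\phi)=(F_0-F)(\phi)$, we get
\begin{equation}\label{eq:intube}
|F_0(\psi(\xi))|<\epsilon\|\psi(\xi)\|^d\qquad\text{whenever }|t(\xi)|\leq R.
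\end{equation}
At $t=0$ and $t=\tau$ we have $h(\psi)=1$, and the quotients $\psi_i/\phi_i$ for $0\leq i\leq n$ lie in $U(L)$. It is therefore enough to prove the congruence for $\psi$.

Consider the open set $W=\{\xi\in\cP:|t(\xi)|<R,\ h(\psi(\xi))>\delta\}$ and the symbol
\[\gamma=\{1-\tau/t,\ \psi_1/\psi_0,\ldots,\psi_n/\psi_0\}\in K^M_{n+1}(L(t)).\]
The polynomials $\psi_0,\ldots,\psi_n$ have no zero on the closure of $W$. The only closed points of this closure at which $\gamma$ can have a residue are thus $0$ and $\tau$. They lie in $W$, and
\[\partial_\tau\gamma=\alpha(\psi(\tau)),\qquad\partial_0\gamma=-\alpha(\psi(0)).\]
Let $\xi\in\partial W$ be a cut point. If $|t|_\xi=R$, then $|\tau/t|_\xi<\rho$, so $\gamma$ vanishes at $\xi$. Otherwise $h(\psi(\xi))=\delta$. Then $\gamma$ vanishes at $\xi$ by \eqref{eq:intube} and Proposition \ref{prop:tube}, applied to the valued field $(L(t),|\cdot|_\xi)$. The congruence now follows from Proposition \ref{prop:residue}.
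\end{proof}

\subsection{The main theorem}Write $s=(s_1,\ldots,s_n)$, and let $\cO_K\langle s\rangle$ be the unit ball of $K\langle s\rangle$. Approximation already fails if we enlarge the polydisc in a single direction.

\begin{thm}\label{thm:main}
Let $F$ be a form of degree $d$ with $\|F-F_0\|<\epsilon$, and let $R>1$. There is a vector $f=(1,f_1,\ldots,f_N)$ with entries in $\cO_K\langle s\rangle$ such that $F(f)=0$, the element $(\partial F/\partial y_1)(f)$ is a unit, and the following holds. If
\[g=(g_0,\ldots,g_N)\in K\langle R^{-1}s_1,s_2,\ldots,s_n\rangle^{N+1}\]
satisfies $F(g)=0$ and $g_0$ is invertible in $K\langle s\rangle$, then $\max_i\|g_i/g_0-f_i\|\geq\rho$.
\end{thm}
\begin{proof}
Decreasing $R$, we may assume that $R\in|K^\times|$ and $R\leq\rho^{-1}$. Since $|K^\times|$ is dense in the positive reals, we can choose $a,\tau\in K$ with
\[R^{-1}<|a|^n<1,\qquad\rho|a|^{-n}\leq|\tau|<\rho R.\]
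Put $f_i=1+as_i$ for $1\leq i\leq n$. The polynomial $G(z)=F(1,f_1,\ldots,f_n,z,0,\ldots,0)$ has coefficients in $\cO_K\langle s\rangle$. As $e\geq2$, formula \eqref{eq:F0} gives
\[\|G(0)\|<1,\qquad\|G'(0)+f_1\cdots f_n\|<1.\]
Thus $G'(0)$ is a unit of $\cO_K\langle s\rangle$. By Hensel's lemma $G$ has a root $z\in\cO_K\langle s\rangle$ with $\|z\|<1$, and $G'(z)$ is a unit. We take $f=(1,f_1,\ldots,f_n,z,0,\ldots,0)$.

Suppose that $g$ is as in the statement, and that $\|g_i/g_0-f_i\|<\rho$ for all $i$. Put
\[\phi(t)=g(ts_1,s_2,\ldots,s_n)\in L\langle R^{-1}t\rangle^{N+1}.\]
For $t\in\{0,\tau\}$, the point $(ts_1,s_2,\ldots,s_n)$ lies in the unit polydisc over $L$. Hence $\phi_0(t)\neq0$, and $\phi_i(t)/\phi_0(t)$ differs by less than $\rho$ from the value of $f_i$ at that point. It follows that $h(\phi(t))=1$ and that
\[\alpha(\phi(t))=\{1+ats_1,1+as_2,\ldots,1+as_n\}\qquad\text{in }k_n(L).\]
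For $t=0$ this symbol is zero. For $t=\tau$ its image under $J$ is the class of
\[\frac{a\tau s_1}{1+a\tau s_1}\prod_{i=2}^n\frac{as_i}{1+as_i}.\]
This element has absolute value $|a|^n|\tau|\geq\rho$, so it does not lie in $\fa$. This contradicts Proposition \ref{prop:rigidity}.
\end{proof}

\subsection{Consequences}\label{sec:consequences}We can now deduce the statements of the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $Q$ from the corresponding part of Proposition \ref{prop:admissible}, with $r=N-n$. The forms defining smooth hypersurfaces make up a dense Zariski open set, which meets the ball $\|F-F_0\|<\epsilon$ in a non-empty open set. Let $X$ be defined by a form $F$ in this set. We may assume $R\in|K^\times|$. Let $f\colon\B^n\to X$ be given by Theorem \ref{thm:main}.

Tate algebras are factorial \cite[5.2.6]{BGR}, so line bundles on $\B^n_R$ are trivial. Every analytic map $\B^n_R\to X$ is therefore given by a vector $g$ of convergent power series without common zero, with $F(g)=0$. If this map is at distance less than $\rho$ from $f$ on $\B^n$, then $g_0$ has no zero on $\B^n$ and $\|g_i/g_0-f_i\|<\rho$ for all $i$. Theorem \ref{thm:main} excludes this.
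\end{proof}

The quartic \eqref{eq:quartic} is the form $F_0$ for $p=n=\eta=2$, $d=4$ and $Q=x_1x_2y_1^2+x_1y_2^2$. Note also that Theorem \ref{thm:main} allows the $g_i$ to have common zeros outside $\B^n$, which covers meromorphic maps.

\begin{cor}\label{cor:unirational}
Suppose that $K$ has characteristic zero. There is a smooth projective unirational variety $Y$ of dimension $p+1$ over $K$ such that, for every $R>1$, some analytic map $\B^2\to Y$ is not a uniform limit of analytic maps $\B^2_R\to Y$.
\end{cor}
\begin{proof}
Take $Q=x_2\Nm(x_1;z)$, $d=2p$ and $F=F_0$. Let $V\subset\A^{p+2}$ be the affine hypersurface \eqref{eq:F0}. The maps $f$ of Theorem \ref{thm:main} take values in the locus where the projection $V\to\A^2$ to the $x$-plane is smooth, and they all have the same value at the origin. They therefore factor through the smooth locus of one irreducible component $V'$, which dominates $\A^2$.

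Over $K(x_1^{1/p},x_2)$ the norm form is a product $u_1\cdots u_p$ of independent linear forms in $z$. The equation of the generic fibre of $V\to\A^2$ then has degree at most one in each $u_i$, so all its irreducible components are rational over that field. Hence $V'$ is unirational. Let $Y$ be a projective resolution of the closure of $V'$ in $\P^{p+2}$ which is an isomorphism over the smooth locus. Each $f$ lifts to $Y$. Approximations of the lift would project to approximations of $f$, and these are excluded as in the previous proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
{\sc M.~Artin and D.~Mumford}, {\em Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3), 25 (1972), pp.~75--95.

\bibitem{BT}
{\sc H.~Bass and J.~Tate}, {\em The Milnor ring of a global field}, in Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, pp.~349--446.

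\bibitem{Berk}
{\sc V.~G. Berkovich}, {\em Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{BK}
{\sc S.~Bloch and K.~Kato}, {\em $p$-adic \'etale cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci., 63 (1986), pp.~107--152.

\bibitem{BGR}
{\sc S.~Bosch, U.~G\"untzer, and R.~Remmert}, {\em Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{BN}
{\sc M.~Bright and R.~Newton}, {\em Evaluating the wild Brauer group}, Invent. Math., 234 (2023), pp.~819--891.

\bibitem{Cherry}
{\sc W.~Cherry}, {\em Non-Archimedean analytic curves in abelian varieties}, Math. Ann., 300 (1994), pp.~393--404.

\bibitem{CTO}
{\sc J.-L. Colliot-Th\'el\`ene and M.~Ojanguren}, {\em Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math., 97 (1989), pp.~141--158.

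\bibitem{CTP}
{\sc J.-L. Colliot-Th\'el\`ene and A.~Pirutka}, {\em Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. (4), 49 (2016), pp.~371--397.

\bibitem{DGX1}
{\sc Y.-H. Du, B.~Guo, and S.-Y. Xie}, {\em Analytic construction of rational curves on Fano manifolds}, (2026). arXiv:2609.11612.

\bibitem{DGX2}
{\sc Y.-H. Du, B.~Guo, and S.-Y. Xie}, {\em Algebraic approximation and Oka maps for rationally connected fibrations}, (2026). arXiv:2609.11883.

\bibitem{For}
{\sc F.~Forstneri\v{c}}, {\em Runge approximation on convex sets implies the Oka property}, Ann. of Math. (2), 163 (2006), pp.~689--707.

\bibitem{GS}
{\sc P.~Gille and T.~Szamuely}, {\em Central simple algebras and Galois cohomology}, Cambridge Stud. Adv. Math. 101, Cambridge University Press, 2006.

\bibitem{Gro}
{\sc M.~Gromov}, {\em Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc., 2 (1989), pp.~851--897.

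\bibitem{KSY}
{\sc B.~Kahn, S.~Saito, and T.~Yamazaki}, {\em Reciprocity sheaves}, Compositio Math., 152 (2016), pp.~1851--1898.

\bibitem{Kato}
{\sc K.~Kato}, {\em Residue homomorphisms in Milnor $K$-theory}, in Galois groups and their representations, Adv. Stud. Pure Math. 2, 1983, pp.~153--172.

\bibitem{Kollar}
{\sc J.~Koll\'ar}, {\em Nonrational hypersurfaces}, J. Amer. Math. Soc., 8 (1995), pp.~241--249.

\bibitem{Motzkin}
{\sc E.~Motzkin}, {\em La d\'ecomposition d'un \'el\'ement analytique en facteurs singuliers}, Ann. Inst. Fourier, 27 (1977), pp.~67--82.

\bibitem{Sch1}
{\sc S.~Schreieder}, {\em Stably irrational hypersurfaces of small slopes}, J. Amer. Math. Soc., 32 (2019), pp.~1171--1199.

\bibitem{Sch2}
{\sc S.~Schreieder}, {\em Torsion orders of Fano hypersurfaces}, Algebra Number Theory, 15 (2021), pp.~241--270.

\bibitem{Serre}
{\sc J.-P. Serre}, {\em Groupes alg\'ebriques et corps de classes}, Hermann, Paris, 1959.

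\bibitem{Totaro}
{\sc B.~Totaro}, {\em Hypersurfaces that are not stably rational}, J. Amer. Math. Soc., 29 (2016), pp.~883--891.

\bibitem{Voisin}
{\sc C.~Voisin}, {\em Unirational threefolds with no universal codimension 2 cycle}, Invent. Math., 201 (2015), pp.~207--237.

\end{thebibliography}
\end{document}
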